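\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\csn}{\mathsf{csn}}

\begin{document}

\title{\textbf{Slopes in Drawings of Bounded-Degree Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for each fixed $\Delta\geq6$, almost every $\Delta$-regular $n$-vertex graph needs $\Omega(n^{1-\frac{2}{\Delta-2}})$ edge slopes in any straight-line drawing. For $\Delta=5$ the bound is $\Omega(n^{1/4})$. For every $\Delta\geq5$, this improves the exponents obtained by Pach and P\'alv\"olgyi and by Dujmovi\'c, Suderman and Wood. In the other direction, we prove that every $n$-vertex graph of maximum degree $\Delta\geq3$ can be drawn with $n^{1-\frac{2}{\Delta}+o(1)}$ slopes. This answers the question of whether bounded degree implies sublinear slope-number. The vertices in these drawings are in convex position, and for such drawings we show that the exponent $1-\frac2\Delta$ is optimal.
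\end{abstract}

\section{Introduction}

How many edge slopes are needed to draw a graph\footnote{Graphs are finite and simple unless called multigraphs. We write $[n]:=\{1,\dots,n\}$, and logarithms are binary. The degree $\Delta$ is fixed throughout, and implicit constants may depend on it.} of bounded degree with straight edges? The \emph{slope-number} $\sn(G)$, introduced by Wade and Chu~\cite{WC}, is the least number of distinct edge slopes in a drawing\footnote{In a \emph{drawing}, the vertices are distinct points of the plane, and each edge is a line segment containing no vertex besides its two ends. Edges may cross. The drawing is \emph{convex} if its vertices are the corners of a strictly convex polygon.} of $G$. Allowing only convex drawings gives the \emph{convex slope-number} $\csn(G)$. Placing the vertices on a regular polygon shows that $\sn(G)\leq\csn(G)\leq n$ for every $n$-vertex graph $G$.

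Bar\'at, Matou\v{s}ek and Wood~\cite{BMW} and Pach and P\'alv\"olgyi~\cite{PP} independently showed that graphs of maximum degree $\Delta\geq5$ can have arbitrarily large slope-number. Pach and P\'alv\"olgyi obtained the lower bound $n^{\frac12-\frac1{\Delta-2}-o(1)}$. Dujmovi\'c, Suderman and Wood~\cite{DSW} then found $\Delta$-regular graphs with
\[
\sn(G)>n^{1-\frac{8+\varepsilon}{\Delta+4}},
\]
which is stronger for $\Delta\geq9$. To our knowledge, neither bound has since been improved.

Our main result (Section~\ref{sec:Degree}) is that for $\Delta\geq6$, almost every\footnote{A property holds for \emph{almost every} $\Delta$-regular graph if the proportion of $\Delta$-regular graphs on $[n]$ that have it tends to $1$, as $n\to\infty$ with $\Delta n$ even.} $\Delta$-regular graph satisfies
\[
\sn(G)>c\,n^{1-\frac{2}{\Delta-2}},
\]
where $c=c(\Delta)>0$. For $\Delta=5$ the same proof gives $\sn(G)>c\,n^{1/4}$. As in the earlier work, we count the graphs that can be drawn with few slopes. The new ingredient is a trade-off. If a vertex sees many others along the permitted slopes, then there are many ways to choose its edges, but by the Szemer\'edi--Trotter theorem there are few ways to choose its position.

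Dujmovi\'c et al.~\cite[Open Problem~2]{DSW} asked whether graphs of bounded degree have slope-number $o(n)$. We show that they do, by proving that
\[
\csn(G)\leq n^{1-\frac2\Delta+o(1)}
\]
for every graph $G$ of maximum degree $\Delta\geq3$ (Section~\ref{sec:Upper}). Thus the coefficient $2$ in our lower bound cannot be replaced by any smaller constant that is valid for all $\Delta$. We do not determine the exact exponent of the slope-number for any fixed $\Delta\geq5$. The exponents compare as follows, ignoring $o(1)$ terms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
\Delta&5&6&7&8&9&\geq10\\\hline
\text{earlier lower bound}&1/6&1/4&3/10&1/3&5/13&1-8/(\Delta+4)\\
\text{new lower bound}&1/4&1/2&3/5&2/3&5/7&1-2/(\Delta-2)\\
\text{new upper bound}&3/5&2/3&5/7&3/4&7/9&1-2/\Delta
\end{array}
\]

For convex drawings we do find the exact exponent: it is $1-\frac2\Delta$ for every $\Delta\geq3$ (Section~\ref{sec:ConvexLower}). The earlier lower bound, $\Omega(n^{1/2-1/\Delta})$, came from book thickness~\cite{Malitz,BMW}.

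\subsection{Related Research}

Every cubic graph can be drawn with four slopes~\cite{MP}. As far as we know, it is still open whether a bounded number of slopes suffices for maximum degree $4$. Planar graphs of bounded degree have crossing-free drawings with a bounded number of slopes~\cite{KPP}.

Our lower bounds borrow several ideas. Counting drawings by sign patterns of polynomials is due to Bar\'at et al.~\cite{BMW}, and expressing coordinates as rational functions of the slopes is due to Pach and P\'alv\"olgyi~\cite{PP}. Lemma~\ref{lem:Tests} is the linear independence argument of R\'onyai, Babai and Ganapathy~\cite{RBG}, applied to polynomials that are chosen adaptively. Exposing vertices in a random order is a standard device in counting; see~\cite{Rad} for example.

The closest work to our upper bound is by Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ}. They label the vertices of a graph of maximum degree $\Delta$ by distinct elements of a suitable abelian group so that only $n^{1-2/\Delta}(\log n)^{\Oh(1)}$ sums occur along edges, and they show that this exponent is optimal. Their construction builds on the universal graphs of Alon and Capalbo~\cite{AC}. We take from this line of work the idea of labelling vertices by vectors, with each edge constraining a $2/\Delta$ fraction of the coordinates. To obtain a drawing we use integer labels, for which we prove a different decomposition lemma.

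\section{Regular Graphs with Large Slope-Number}\label{sec:Degree}

This section is devoted to the main result.

\begin{theorem}\label{thm:Main}
For every $\Delta\geq5$ there is a constant $c>0$ such that almost every $\Delta$-regular $n$-vertex graph $G$ satisfies
\[
\sn(G)>\begin{cases}c\,n^{1/4}&\text{if }\Delta=5,\\[2pt]
c\,n^{1-\frac2{\Delta-2}}&\text{if }\Delta\geq6.\end{cases}
\]
\end{theorem}

Let $\GGG$ be the set of $\Delta$-regular graphs on $[n]$, where $\Delta\geq3$, $\Delta n$ is even, and $n$ is large. We use the following known results.
\begin{itemize}
\item[(A)] $|\GGG|\geq(n/3\Delta)^{\Delta n/2}$; see~\cite{BMW}.
\item[(B)] There is a constant $\eta=\eta(\Delta)>0$ such that in almost every $G\in\GGG$, each set $U$ of at most $n/2$ vertices is joined to its complement by at least $\eta|U|$ edges~\cite{Bollobas}. We call these members of $\GGG$ \emph{expanders}.
\item[(C)] Given $N$ lines in the plane and $a\geq2$, the number of points on at least $a$ of the lines is $\Oh(N^2/a^3+N/a)$~\cite{ST}.
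\item[(D)] A list of $t$ real polynomials of degree at most $D$ in $r$ variables has at most $(50Dt)^r$ sign patterns in $\{-,0,+\}^t$~\cite{PR}.
\end{itemize}

A \emph{configuration} consists of points $p_v=(x_v,y_v)$, $v\in[n]$, with distinct $x$-coordinates, and a vector $s=(s_1,\dots,s_k)$ of distinct real slopes. In its \emph{visibility graph} $H$, two vertices of $[n]$ are adjacent if their points are consecutive on a line whose slope is one of the $s_i$. Each vertex of $H$ has at most two edges of each slope. After a rotation, and after adding unused slopes, a drawing of $G$ with at most $k$ slopes gives a configuration with $G\subseteq H$. We first count visibility graphs, and then count the expanders in each of them.

\subsection{Counting Visibility Graphs}

The following lemma lets us treat the slopes as known, at the cost of a factor $n^{\Oh(k)}$.

\begin{lemma}\label{lem:Tests}
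Suppose that a deterministic procedure learns about $s\in\R^k$ only by asking at most $T$ questions of the form ``is $P(s)=0$?'', where $P$ is a polynomial of degree at most $D$ that may depend on earlier answers. Then, as $s$ varies, the procedure has at most $(DT+1)^k$ different outputs.
\end{lemma}

\begin{proof}
For each complete sequence $\sigma$ of answers that occurs, choose an input $s_\sigma$ producing it. Let $P_\sigma$ be the product of the polynomials reported to be nonzero, so that $P_\sigma(s_\sigma)\neq0$. Order the sequences lexicographically, with `zero' before `nonzero'. If $\tau<\sigma$, then the first question on which they differ gives a factor of $P_\sigma$ that vanishes at $s_\tau$. So the matrix $(P_\sigma(s_\tau))$ is triangular with nonzero diagonal, and the $P_\sigma$ are linearly independent. They have degree at most $DT$, and thus lie in a space of dimension at most $(DT+1)^k$.
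\end{proof}

Fix a configuration and a linear order $\prec$ on $[n]$. A \emph{triple at $v$} is a triple $\alpha=(u,v,i)$ with $u\prec v$ and $i\in[k]$. Associate with it the linear form
\[
F_\alpha:=(Y_v-Y_u)-s_i(X_v-X_u)
\]
in the variables $X_1,Y_1,\dots,X_n,Y_n$. Call $\alpha$ an \emph{incidence} if $F_\alpha$ vanishes at $(p_1,\dots,p_n)$. Let $W_v^-$ be the real span of the forms of the incidences at vertices preceding $v$. Let $W_v$ be the span of $W_v^-$ and the forms of the incidences at $v$. Every form in $W_v$ vanishes at $(p_1,\dots,p_n)$, so
\begin{equation}\label{eq:Closed}
\text{a triple $\alpha$ at $v$ is an incidence if and only if }F_\alpha\in W_v.
\end{equation}

Let $\rho(v):=\dim W_v-\dim W_v^-$, and let $j(v)$ be the number of different slopes among the incidences at $v$. The forms of two incidences at $v$ with the same slope differ by an element of $W_v^-$. The forms of two with different slopes are independent modulo $W_v^-$, as is seen from the coefficients of $X_v$ and $Y_v$. Hence
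\begin{equation}\label{eq:Rank}
\min\{j(v),2\}\leq\rho(v)\leq j(v).
\end{equation}
Define the \emph{weight} of $v$ to be $w(v):=j(v)$ if $\rho(v)=2$, and $w(v):=1$ otherwise.

\begin{lemma}\label{lem:Visibility}
Let $k\leq n/\log n$. Fix an order $\prec$ on $[n]$ and numbers $a_v\in[1,k]$ for $v\in[n]$. The number of visibility graphs of configurations with $w(v)\geq a_v$ for all $v$ is at most
\[
2^{\Oh(n)}(nk)^{2n}\prod_v a_v^{-3}.
\]
\end{lemma}

\begin{proof}
The visibility graph is determined by the set of incidences and the order of the $x$-coordinates. We count these in turn, after a geometric observation.

\medskip\noindent\emph{Step 1: Pencils.}
Let $\alpha$ and $\beta$ be triples at $v$ with different slopes. Their \emph{pencil} is the set of triples $\gamma$ at $v$ such that $F_\gamma\in W_v^-+\langle F_\alpha,F_\beta\rangle$. We claim that for some absolute constant $C$,
\begin{equation}\label{eq:Pencils}
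\text{at most $C(nk)^2a_v^{-3}$ pencils at $v$ use at least $a_v$ slopes.}
\end{equation}

For each choice of $\alpha,\beta$ as above and each triple $\gamma$ at $v$, there are unique reals $\lambda,\mu$ such that the form $R_{\alpha\beta\gamma}:=F_\gamma-\lambda F_\alpha-\mu F_\beta$ involves neither $X_v$ nor $Y_v$. The triple $\gamma$ is in the pencil of $\alpha$ and $\beta$ if and only if $R_{\alpha\beta\gamma}\in W_v^-$. Consider the vector space of all placements $q=(q_u:u\prec v)$ at which every form in $W_v^-$ vanishes. A form outside $W_v^-$ vanishes only on a proper subspace of it. We may therefore choose one $q$ in this space such that, for all $\alpha,\beta,\gamma$, we have $R_{\alpha\beta\gamma}(q)=0$ if and only if $R_{\alpha\beta\gamma}\in W_v^-$.

For $\gamma=(u,v,i)$, let $\ell_\gamma$ be the line through $q_u$ with slope $s_i$. Substituting the point $\ell_\alpha\cap\ell_\beta$ for $(X_v,Y_v)$ shows that $R_{\alpha\beta\gamma}(q)=0$ if and only if $\ell_\gamma$ passes through this point. Thus each pencil is the set of all triples whose lines pass through one crossing point. If the pencil uses at least $a_v$ slopes, then that point is on at least $\max\{a_v,2\}$ distinct lines. There are at most $nk$ lines, and $a_v^2\leq k^2\leq nk$. So (C) implies~\eqref{eq:Pencils}.

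\medskip\noindent\emph{Step 2: The incidences.}
Fix the numbers $\rho(v)$. Their sum $r$ is at most $2n$, so there are at most $2^{3n}$ choices. We give the configuration a \emph{code} with one entry for each vertex $v$.
\begin{itemize}
\item If $\rho(v)\neq2$, the entry is a list of $\rho(v)$ incidences at $v$ whose forms are a basis of $W_v$ modulo $W_v^-$. There are at most $(nk)^{\rho(v)}$ possible entries. In this case $a_v=1$.
\item If $\rho(v)=2$, then by \eqref{eq:Closed} and \eqref{eq:Rank}, the incidences at $v$ form a pencil. It uses at least $a_v$ slopes. The entry is its position in the lexicographic list of all pencils at $v$ that use at least $a_v$ slopes. By~\eqref{eq:Pencils}, this is a positive integer no greater than $C(nk)^2a_v^{-3}$.
\end{itemize}
All the codes thus belong to one set, independent of $s$, of size at most $C^n(nk)^r\prod_va_v^{-3}$.

Given the code and $s$, the following procedure recovers the incidences. It visits the vertices in the order $\prec$, and on reaching $v$ it holds a list $B$ of triples whose forms are a basis of $W_v^-$. If $\rho(v)\neq2$, it appends the entry for $v$ to $B$. If $\rho(v)=2$, it computes all the pencils at $v$, selects the one named by the entry, and appends the lexicographically first pair of its triples with different slopes. In either case it then finds the incidences at $v$ by~\eqref{eq:Closed}. It outputs the final list $B$ and the set $I$ of incidences. (If an instruction cannot be carried out, it stops and reports failure.)

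The procedure uses $s$ only to compute the ranks of $n^{\Oh(1)}$ matrices, each with $\Oh(n)$ rows and columns and with entries of degree at most $1$ in $s$. A rank can be found by repeatedly enlarging a nonzero minor by one row and one column until this is impossible. That takes $n^{\Oh(1)}$ zero tests of degree $\Oh(n)$. By Lemma~\ref{lem:Tests}, each fixed code yields at most $n^{\Oh(k)}=2^{\Oh(n)}$ outputs as $s$ varies. So the number of pairs $(B,I)$ is at most
\begin{equation}\label{eq:Incidences}
2^{\Oh(n)}(nk)^r\prod_va_v^{-3}.
\end{equation}

\medskip\noindent\emph{Step 3: The order of the $x$-coordinates.}
Fix $B$, which has $r$ elements. For a configuration that yields $B$, consider the polyhedron $Q\subseteq\R^{2n}$ defined by
\[
F_\alpha=0\quad(\alpha\in B),\qquad X_u-X_v\geq1\quad(\text{whenever }x_u>x_v).
\]
It is nonempty, since it contains a large multiple of $(p_1,\dots,p_n)$. A minimal face of a polyhedron is an affine subspace, obtained by turning some defining inequalities into equations and discarding the rest~\cite[Section~8.5]{Schrijver}. Hence there is a set $J$ of ordered pairs such that the equations
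\[
F_\alpha=0\quad(\alpha\in B),\qquad X_u-X_v=1\quad((u,v)\in J)
\]
have linearly independent left-hand sides, and all their solutions lie in $Q$. In particular $|J|\leq2n-r$. Choose a set $K$ of $r+|J|$ variables whose columns in this system are independent. The number of possibilities for $(J,K)$ is at most
\[
4^n\sum_{t\leq2n-r}\frac{n^{2t}}{t!}\;\leq\;4^n\,n^{2n-r}\sum_{t\geq0}\frac{n^t}{t!}\;=\;2^{\Oh(n)}n^{2n-r}.
\]

Set the variables outside $K$ to zero and apply Cramer's rule. This gives a point of $Q$ with $X_v=A_v(s)/A(s)$, where $A$ and the $A_v$ are polynomials of degree at most $2n$ that depend only on $B$, $J$ and $K$. As this point is in $Q$, its $X$-coordinates are in the same order as the $x_v$. That order is therefore determined by the signs at $s$ of the polynomials $A\cdot(A_u-A_v)$. By (D), there are $n^{\Oh(k)}=2^{\Oh(n)}$ sign patterns. So at most $2^{\Oh(n)}n^{2n-r}$ orders occur for each $B$. Multiplying by~\eqref{eq:Incidences} and summing over the choices of $\rho$ completes the proof.
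\end{proof}

\subsection{Counting Regular Subgraphs}

Let $H$ be a graph on $[n]$ with no isolated vertex. The \emph{level} $h(v)$ of a vertex $v$ is the largest integer $t\geq0$ such that $v$ lies in a subgraph of $H$ with minimum degree at least $2^t$. Let $V_t:=\{v:h(v)\geq t\}$. Then each vertex of $V_t$ has at least $2^t$ neighbours in $V_t$. Let $h_0$ be the median level; precisely, the largest $t$ with $|V_t|>n/2$.

\begin{lemma}\label{lem:Subgraphs}
The number of expanders $G\in\GGG$ with $G\subseteq H$ is at most
\[
2^{\Oh(n)}\prod_v2^{\Delta h(v)/2-\eta|h(v)-h_0|/2}.
\]
\end{lemma}

\begin{proof}
Repeatedly deleting vertices of degree less than $2^{t+1}$ from $H[V_t]$ leaves exactly $H[V_{t+1}]$. Do this for $t=0,1,\dots$, and direct each edge away from the end that is deleted first. Then $v$ has outdegree less than $2^{h(v)+1}$, and no edge points to a lower level.

Fix the outdegree $d(v)$ of each vertex in $G$; there are at most $(\Delta+1)^n$ choices. The number of subgraphs with these outdegrees is at most
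\[
\prod_v2^{(h(v)+1)d(v)}=2^{\Delta n/2}\,2^{\sum_vh(v)d(v)}.
\]
Suppose that one of them is an expander $G$. Then
\[
\sum_vh(v)d(v)=\sum_{uv\in E(G)}\min\{h(u),h(v)\}
=\frac\Delta2\sum_vh(v)-\frac12\sum_{uv\in E(G)}|h(u)-h(v)|.
\]
An edge $uv$ joins $V_t$ to its complement for exactly $|h(u)-h(v)|$ values of $t$. So
\[
\sum_{uv\in E(G)}|h(u)-h(v)|\geq\eta\sum_{t\geq1}\min\{|V_t|,n-|V_t|\}=\eta\sum_v|h(v)-h_0|.
\]
The lemma follows.
\end{proof}

High levels increase the bound in Lemma~\ref{lem:Subgraphs}, while high weights decrease the bound in Lemma~\ref{lem:Visibility}. We now show that high levels force high weights, on average.

Consider a configuration whose visibility graph has no isolated vertex. Let $\prec_h$ order the vertices by decreasing level, and by increasing label within each level. Take weights with respect to $\prec_h$. The \emph{gap} $g(v)$ is the least nonnegative integer such that $w(v)\geq2^{h(v)-g(v)}$. Since $w(v)\geq1$, we have $g(v)\leq h(v)$. Call the configuration \emph{good} if $\sum_vg(v)\leq34n$.

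\begin{lemma}\label{lem:Good}
If the points of such a configuration are relabelled uniformly at random, then the result is good with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Relabelling does not change the level of a point. Each vertex $v$ has at least $2^{h(v)}$ neighbours in $V_{h(v)}$. Before relabelling, select $b_v:=\lceil2^{h(v)-1}\rceil$ of them that are joined to $v$ by edges of distinct slopes. Let $Z_v$ be the number of selected neighbours that receive a smaller label than $v$. Then $Z_v$ is uniform on $\{0,\dots,b_v\}$. These $Z_v$ neighbours all precede $v$, so $j(v)\geq Z_v$.

If $\rho(v)=2$, then $w(v)=j(v)\geq\frac12(Z_v+1)$. Since $2^{h(v)}\leq2(b_v+1)$, we obtain
\[
g(v)\leq3+\log\frac{b_v+1}{Z_v+1}.
\]
The right-hand side is always positive. Its expectation is at most $3+\log e<5$, because $t!\geq(t/e)^t$. Hence the vertices with $\rho(v)=2$ contribute at most $5n$ to the expected sum of the gaps.

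Call $v$ \emph{exceptional} if $\rho(v)\neq2$. The set $V_t$ is an initial segment of $\prec_h$, so $\sum_{v\in V_t}\rho(v)$ is the dimension of a space of forms in $2|V_t|$ variables, and is at most $2|V_t|$. Thus $V_t$ has at most twice as many vertices with $\rho\geq3$ as with $\rho\leq1$. By~\eqref{eq:Rank}, $\rho(v)\leq1$ implies $Z_v\leq1$. For $v\in V_t$ this has probability $2/(b_v+1)\leq4/2^t$. So the expected number of exceptional vertices in $V_t$ is at most $12n/2^t$. Summing over $t\geq1$, the expected sum of the levels of the exceptional vertices is at most $12n$. The same bound holds for their gaps.

The expected sum of all the gaps is therefore at most $17n$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $k\leq n/\log n$, and let $\mathcal B$ be the set of expanders in $\GGG$ with slope-number at most $k$. This set is closed under relabelling. Apply Lemma~\ref{lem:Good} to one drawing from each isomorphism class. It follows that at least half of the graphs in $\mathcal B$ lie in the visibility graph of a good configuration.

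Fix the levels $h(v)$ of a good configuration, and hence the order $\prec_h$. There are at most $\binom{35n}{n}=2^{\Oh(n)}$ possibilities for the gaps. For each one that occurs, apply Lemma~\ref{lem:Visibility} with $a_v:=2^{h(v)-g(v)}\in[1,k]$. Since $\sum_vg(v)\leq34n$, the good configurations with these levels have at most
\[
2^{\Oh(n)}(nk)^{2n}\prod_v2^{-3h(v)}
\]
visibility graphs. By Lemma~\ref{lem:Subgraphs},
\[
|\mathcal B|\leq2^{\Oh(n)}(nk)^{2n}\sum_h\prod_v2^{(\Delta/2-3)h(v)}\,2^{-\eta|h(v)-h_0|/2},
\]
where the sum is over the possible level functions. Let $\kappa:=\max\{2,\frac\Delta2-1\}$. Since $1\leq2^{h(v)}\leq2k$, we have $2^{(\Delta/2-3)h(v)}\leq(2k)^{\kappa-2}$. Grouping the level functions by their median gives
\[
\sum_h\prod_v2^{-\eta|h(v)-h_0|/2}\leq(1+\log2k)\Big(\sum_{t\in\mathbb Z}2^{-\eta|t|/2}\Big)^n=2^{\Oh(n)}.
\]
Therefore, for some constant $C=C(\Delta)$,
\[
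|\mathcal B|\leq(C\,n^2k^\kappa)^n.
\]

Now take $k:=\lfloor c\,n^{(\Delta-4)/(2\kappa)}\rfloor$. The exponent is $\frac14$ if $\Delta=5$ and $1-\frac2{\Delta-2}$ if $\Delta\geq6$, so $k\leq n/\log n$ for large $n$. If $c$ is small enough, then (A) gives
\[
|\mathcal B|\leq(Cc^\kappa n^{\Delta/2})^n\leq2^{-n}|\GGG|.
\]
By (B), almost every graph in $\GGG$ is thus an expander outside $\mathcal B$, and has slope-number at least $k+1$.
\end{proof}

For $\Delta=5$, the bound falls short of the formula that holds for larger degrees.

\begin{open}
Are there $5$-regular $n$-vertex graphs with slope-number at least $n^{1/3-o(1)}$?
\end{open}

\section{Convex Drawings}

We now determine, up to a factor $n^{o(1)}$, the largest convex slope-number of an $n$-vertex graph with maximum degree $\Delta$.

\subsection{Drawings on a Parabola}\label{sec:Upper}

\begin{theorem}\label{thm:Upper}
For all $\Delta\geq3$ and $\varepsilon>0$, and all sufficiently large $n$, every $n$-vertex graph $G$ with maximum degree at most $\Delta$ satisfies
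\[
\sn(G)\leq\csn(G)\leq n^{1-\frac2\Delta+\varepsilon}.
\]
\end{theorem}

The chord from $(x,x^2)$ to $(z,z^2)$ has slope $x+z$. So it suffices to label the vertices by distinct integers with few sums along edges. The labels will come from the following decomposition.

\begin{lemma}\label{lem:Cover}
For all $\Delta\geq3$ and $\varepsilon>0$ there are integers $L$ and $b$ with the following property. Every graph $G$ with maximum degree at most $\Delta$ has spanning bipartite subgraphs $G_1,\dots,G_L$, whose components have at most $b$ vertices, such that each edge of $G$ is in at least $(\frac2\Delta-\varepsilon)L$ of them.
\end{lemma}

\begin{proof}
Choose an integer $t\geq2$ with $\frac2\Delta\cdot\frac{t-1}{t+1}\geq\frac2\Delta-\varepsilon$. We merge vertices of $G$ to form a loopless multigraph $M$, whose vertices we call \emph{nodes}. Initially $M=G$. Let $e(U)$ be the number of edges of $M$ inside a set $U$ of nodes. While some $U$ satisfies
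\[
2\leq|U|\leq t\quad\text{and}\quad2e(U)>\Delta(|U|-1),
\]
merge $U$ into one node and delete the resulting loops.

Define the \emph{deficiency} of a node to be $\Delta$ minus its degree. The new node has degree $\sum_{x\in U}\deg(x)-2e(U)$, so its deficiency exceeds the sum of the deficiencies in $U$. The other degrees do not change. By induction, all deficiencies are nonnegative, and a node of deficiency $d$ contains at most $t^d$ vertices of $G$. Hence every node has degree at most $\Delta$ and contains at most $t^\Delta$ vertices.

When the process stops, every nonempty set $U$ of nodes satisfies
\[
2t\,e(U)\leq\Delta(t+1)(|U|-1).
\]
This follows from the stopping rule if $|U|\leq t$, and from $2e(U)\leq\Delta|U|$ otherwise. Nash-Williams~\cite{NW} proved that a loopless multigraph decomposes into $a$ forests if each nonempty vertex set $U$ spans at most $a(|U|-1)$ edges. Apply this to $M$ with every edge repeated $2t$ times. We obtain $\Delta(t+1)$ spanning forests of $M$, with each edge in exactly $2t$ of them. Root each of their trees.

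Fix a proper vertex colouring of $G$ with $\Delta+1$ colours. Form a random spanning subgraph of $G$ as follows, making all choices uniformly and independently.
\begin{itemize}
\item Choose one of the forests and a residue modulo $t$. Keep each edge of that forest unless the depth of its deeper end has the chosen residue. An edge of $G$ between different nodes is kept with probability $\frac{2t}{\Delta(t+1)}\cdot\frac{t-1}t\geq\frac2\Delta-\varepsilon$.
\item Choose $\lfloor\frac{\Delta+1}2\rfloor$ of the colours. Keep an edge of $G$ inside a node if exactly one of its ends has a chosen colour. This has probability $\frac23$ if $\Delta=3$, and at least $\frac12\geq\frac2\Delta$ if $\Delta\geq4$.
\end{itemize}
The kept edges between nodes form a forest in $M$. So every cycle of kept edges lies inside one node, and is even. Each component meets at most $\Delta^t$ nodes, and thus has at most $b:=\Delta^tt^\Delta$ vertices. The number $L$ of equally likely outcomes depends only on $\Delta$ and $t$. Let $G_1,\dots,G_L$ be the corresponding subgraphs.
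\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
Apply Lemma~\ref{lem:Cover} with $\varepsilon/2$ in place of $\varepsilon$. Let $q:=\lceil n^{1/L}\rceil$ and $r:=\lceil\log n\rceil$. For each $i\in[L]$ and each component of $G_i$, choose $a\in[q]$ uniformly and independently. Set $f_i(v):=a$ on one side of the component and $f_i(v):=-a$ on the other. Thus $f_i(u)+f_i(v)=0$ for each edge $uv$ of $G_i$. The vector $f(v):=(f_1(v),\dots,f_L(v))$ takes any given value with probability at most $q^{-L}\leq1/n$.

Each vertex shares a component of some $G_i$ with fewer than $Lb$ other vertices. So $V(G)$ can be partitioned into $Lb$ classes, within each of which no two vertices share a component. The vectors $f(v)$ in one class are mutually independent. The probability that some $r$ vertices in a common class have the same vector is therefore at most $\binom nrn^{1-r}\leq n/r!$, which is less than $1$ for large $n$. Fix an outcome in which each vector is taken by at most $Lbr$ vertices.

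Choose $f_0:V(G)\to[Lbr]$ to distinguish the vertices that have the same vector. For a sufficiently large integer $N$, the integers $x_v:=\sum_{i=0}^LN^if_i(v)$ are distinct. Placing each vertex $v$ at $(x_v,x_v^2)$ gives a convex drawing.

The slope $x_u+x_v$ of an edge $uv$ is determined by $f_0(u)+f_0(v)$ and $f(u)+f(v)$. The latter vector has at most $(1-\frac2\Delta+\frac\varepsilon2)L$ nonzero entries, each of absolute value at most $2q$. So for large $n$, the number of slopes is at most
\[
2Lbr\cdot2^L\cdot(4q)^{(1-\frac2\Delta+\frac\varepsilon2)L}\leq n^{1-\frac2\Delta+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:ConvexLower}

\begin{theorem}\label{thm:Convex}
For every $\Delta\geq3$ there is a constant $c>0$ such that almost every $\Delta$-regular $n$-vertex graph $G$ satisfies $\csn(G)>c\,n^{1-\frac2\Delta}/\log n$.
\end{theorem}

\begin{proof}
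Let $k\leq n/\log n$. Consider a convex drawing of $G\in\GGG$, rotated so that its slopes lie among real numbers $s_1,\dots,s_k$. Starting from vertex $1$, mark every $\lceil\log n\rceil$-th vertex around the polygon. The marked vertices cut the boundary into $r=\Oh(n/\log n)$ closed \emph{arcs}, each with $\Oh(\log n)$ vertices. Define the \emph{$i$-height} of a point $(x,y)$ to be $y-s_ix$. The \emph{record} of the drawing consists of:
\begin{itemize}
\item the cyclic order of the vertices;
\item for each $i$, one vertex of greatest $i$-height and one of least $i$-height;
\item for each $i$, the signs of the differences between the $i$-heights of the marked vertices.
\end{itemize}
The last item is a sign pattern of at most $kr^2$ quadratic polynomials in $2r+k$ variables. By (D), there are at most $n!\,n^{2k}n^{\Oh(r+k)}\leq2^{\Oh(n)}n^n$ records.

Fix a record and an index $i$. The two recorded extreme vertices lie in at most four arcs, and $\Oh(n\log n)$ pairs of vertices have a member in one of those arcs. Deleting the two extreme vertices leaves at most two paths along the boundary. The $i$-height is strictly monotone along each path, since a side of constant $i$-height must contain one of the deleted vertices. Every other arc lies in one of these paths, and spans a nondegenerate closed interval of $i$-heights. The intervals from one path have disjoint interiors.

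An edge of slope $s_i$ has ends of equal $i$-height. If it avoids the arcs containing the extreme vertices, then it joins two arcs on different paths whose intervals meet. The record determines these pairs of arcs. There are $\Oh(r)$ of them: when two intervals meet, one contains an endpoint of the other, and each number lies in at most two intervals from each path. They account for $\Oh(r\log^2n)=\Oh(n\log n)$ pairs of vertices.

Taking all $i$ together, the record determines a set of $\Oh(kn\log n)$ pairs that contains $E(G)$. So the number of graphs in $\GGG$ with convex slope-number at most $k$ is at most
\[
2^{\Oh(n)}n^n\binom{\Oh(kn\log n)}{\Delta n/2}\leq\big(Cn(k\log n)^{\Delta/2}\big)^n
\]
for some $C=C(\Delta)$. For $k:=\lfloor c\,n^{1-2/\Delta}/\log n\rfloor$ and small $c$, this is at most $2^{-n}|\GGG|$ by (A).
\end{proof}

\begin{corollary}
For every $\Delta\geq3$, the largest convex slope-number of an $n$-vertex graph with maximum degree $\Delta$ is $n^{1-\frac2\Delta+o(1)}$.\qed
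\end{corollary}

For drawings that need not be convex, Theorems~\ref{thm:Main} and~\ref{thm:Upper} leave a gap of $\frac4{\Delta(\Delta-2)}$ in the exponent when $\Delta\geq6$.

\begin{open}
For $\Delta\geq6$, can every $n$-vertex graph with maximum degree $\Delta$ be drawn with $n^{1-\frac2{\Delta-2}+o(1)}$ slopes?
\end{open}

\begin{thebibliography}{99}

\bibitem{ABZZ}
\textsc{N. Alon, I. Benjamini, G. Zakharov, and M. Zhukovskii}.
Sums along the edges of bounded degree graphs. arXiv:2507.01138, 2025.

\bibitem{AC}
\textsc{N. Alon and M. Capalbo}.
Sparse universal graphs for bounded-degree graphs.
\emph{Random Structures Algorithms}, 31:123--133, 2007.

\bibitem{BMW}
\textsc{J. Bar\'at, J. Matou\v{s}ek, and D. R. Wood}.
Bounded-degree graphs have arbitrarily large geometric thickness.
\emph{Electron. J. Combin.}, 13:R3, 2006.

\bibitem{Bollobas}
\textsc{B. Bollob\'as}.
The isoperimetric number of random regular graphs.
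\emph{European J. Combin.}, 9:241--244, 1988.

\bibitem{DSW}
\textsc{V. Dujmovi\'c, M. Suderman, and D. R. Wood}.
Graph drawings with few slopes.
\emph{Comput. Geom.}, 38:181--193, 2007. arXiv:math/0606446.

\bibitem{KPP}
\textsc{B. Keszegh, J. Pach, and D. P\'alv\"olgyi}.
Drawing planar graphs of bounded degree with few slopes.
\emph{SIAM J. Discrete Math.}, 27:1171--1183, 2013.

\bibitem{Malitz}
\textsc{S. M. Malitz}.
Graphs with $E$ edges have pagenumber $O(\sqrt E)$.
\emph{J. Algorithms}, 17:71--84, 1994.

\bibitem{MP}
\textsc{P. Mukkamala and D. P\'alv\"olgyi}.
Drawing cubic graphs with the four basic slopes.
In \emph{Graph Drawing (GD 2011)}, vol. 7034 of \emph{Lecture Notes in Comput. Sci.}, pp. 254--265. Springer, 2012.

\bibitem{NW}
\textsc{C. St. J. A. Nash-Williams}.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.}, 39:12, 1964.

\bibitem{PP}
\textsc{J. Pach and D. P\'alv\"olgyi}.
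Bounded-degree graphs can have arbitrarily large slope numbers.
\emph{Electron. J. Combin.}, 13:N1, 2006.

\bibitem{PR}
\textsc{R. Pollack and M.-F. Roy}.
On the number of cells defined by a set of polynomials.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 316:573--577, 1993.

\bibitem{Rad}
\textsc{J. Radhakrishnan}.
An entropy proof of Bregman's theorem.
\emph{J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{RBG}
\textsc{L. R\'onyai, L. Babai, and M. K. Ganapathy}.
On the number of zero-patterns of a sequence of polynomials.
\emph{J. Amer. Math. Soc.}, 14:717--735, 2001.

\bibitem{Schrijver}
\textsc{A. Schrijver}.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{ST}
\textsc{E. Szemer\'edi and W. T. Trotter}.
Extremal problems in discrete geometry.
\emph{Combinatorica}, 3:381--392, 1983.

\bibitem{WC}
\textsc{G. A. Wade and J.-H. Chu}.
Drawability of complete graphs using a minimal slope set.
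\emph{The Computer Journal}, 37:139--142, 1994.

\end{thebibliography}

\end{document}
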